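\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\FLa}{(-\Delta)^{\alpha/2}}
\newcommand{\FLb}{(-\Delta)^{\beta/2}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[A sharp Liouville criterion for fractional systems]{A sharp Liouville criterion for fractional Lane--Emden systems with potentials in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\FLa u\geq Uv^p$, $\FLb v\geq Vu^q$ in an exterior domain, for all $p,q>0$ and all orders $\alpha,\beta\in(0,2]$ smaller than the dimension. We give a nonexistence criterion that needs no growth or regularity condition on $U,V$, and we prove that it is also necessary unless the potentials concentrate on small sets. For $pq\neq1$ the criterion is the blow-up or extinction of an explicit planar ODE system. For $pq=1$ it is a condition of Muckenhoupt type. It reduces to an integral test when one potential has off-critical growth, or when both are regular. In general it does not: the potentials that admit solutions are not even closed under addition.
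\end{abstract}

\maketitle

\section{Introduction}

The Lane--Emden conjecture predicts that the system $-\Delta u=v^p$, $-\Delta v=u^q$ has no positive solution in $\Rd$ when $(p,q)$ lies below the Sobolev hyperbola. Proofs of the conjecture, and of its weighted and fractional versions, have appeared in the recent preprints \cite{OAI,MW,LLZ}. For super-solutions, and in exterior domains, the threshold is a different one. It is governed by the decay of the fundamental solution.

For a single inequality this threshold is well understood. The integral tests of Atkinson \cite{At} and Belohorec \cite{Be} settle the ordinary differential equation with an arbitrary non-negative coefficient. Necessary and sufficient conditions are also known for measure coefficients \cite{GSV} and for general nonlinearities \cite{AGQ}. The latter were recently extended to the fractional Laplacian in $\Rd$ by Jleli and Samet \cite{JS}.

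For systems with constant coefficients we refer to \cite{Mi,AS} in the local case and to \cite{LM} in the fractional case. Oscillation criteria for local systems with variable coefficients were studied by Naito and Usami \cite{NU}. Gu, Hao, Huang and Sun \cite{GHHS} recently found a sharp volume condition for nonexistence on weighted graphs, with $pq>1$ and without potentials.

The work closest to ours is that of Biswas \cite{Bi}, who considers
\begin{equation}\tag{A}\label{A}
\left\{
\begin{aligned}
\FLa u&\geq f(x,v) &&\text{in } B^c,\\
\FLb v&\geq g(x,u) &&\text{in } B^c,\\
u,v&\geq0 &&\text{in } \Rd.
\end{aligned}
\right.
\end{equation}
Here $B$ is the closed unit ball, and $f(x,t)\gtrsim U(x)t^p$, $g(x,t)\gtrsim V(x)t^q$ for small $t$. His main theorem \cite[Theorem~2.1]{Bi} excludes positive solutions when the potentials have large mass on every ball of radius $r/4$ at distance about $r$ from the origin, and are strictly subcritical in a suitable sense.

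In this article we replace these sufficient conditions by an exact one. We know of no earlier characterization for two independent potentials of general form, even for the Laplacian with radial coefficients. The proof first reduces \eqref{A} to an integral system on the half-line, by a barrier argument in the spirit of \cite{AS}. In that system the value at each radius depends on both smaller and larger radii. The new step, Lemma~\ref{L-key}, shows that one of these two directions can be discarded, provided each equation receives a self-interaction term. What remains is a first order planar system.

\section{Main results}\label{S-main}

Throughout we write
$$a=d-\alpha,\qquad b=d-\beta,\qquad \gamma=pq.$$
The letters $\kappa$ and $C$ stand for positive constants that may differ at each occurrence.

\begin{assumption}\label{As1}
We have $\alpha,\beta\in(0,2]$, $a,b>0$ and $p,q>0$. The potentials $U,V:\Rd\to(0,\infty)$ are measurable and locally bounded. The functions $f,g:\Rd\times[0,\infty)\to[0,\infty)$ are continuous, and for some $\kappa>0$
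$$f(x,t)\geq\kappa U(x)(t\wedge1)^p,\qquad g(x,t)\geq\kappa V(x)(t\wedge1)^q.$$
\end{assumption}

This is implied by \cite[Assumption~2.1]{Bi}. Solutions of \eqref{A} are continuous and are understood in the viscosity sense \cite{CS}, so classical solutions are included. A solution is \emph{trivial} if $u=v=0$ in $B^c$. A component of order less than $2$ then vanishes in all of $\Rd$. We call $(U,V)$ a \emph{Liouville pair} if \eqref{A} has only trivial solutions for every choice of $f,g$ as in Assumption~\ref{As1}.

For $r\geq1$ let $\sigma(r)=\int_{|y|=r}U$ and $\tau(r)=\int_{|y|=r}V$ be the surface integrals of the potentials, and put
$$\Psi_U(r)=\int_{B^c}\frac{U(y)\,dy}{(r\vee|y|)^{a+bp}},\qquad
\Psi_V(r)=\int_{B^c}\frac{V(y)\,dy}{(r\vee|y|)^{b+aq}}.$$
When these are finite, consider the two planar systems
\begin{align}
X'&=\sigma\,\bigl(r^{-b}Y+\Psi_VX^q\bigr)^p, &
Y'&=\tau\,\bigl(r^{-a}X+\Psi_UY^p\bigr)^q,\label{sup}\\
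-X'&=r^{-a}\sigma\,\bigl(Y+r^{aq}\Psi_VX^q\bigr)^p, &
-Y'&=r^{-b}\tau\,\bigl(X+r^{bp}\Psi_UY^p\bigr)^q.\label{sub}
\end{align}
Their solutions are locally absolutely continuous functions of $r$. We say that \emph{condition} (L) holds if $\Psi_U(1)+\Psi_V(1)=\infty$, or if this sum is finite and one of the following is true.
\begin{enumerate}
\item[(L1)] $pq>1$, and \eqref{sup} has no positive solution on $[1,\infty)$. That is, every positive solution blows up at a finite radius.
\item[(L2)] $pq=1$, and $\sup_{r\geq1}r^{a+bp}\,\Psi_U(r)\Psi_V(r)^p=\infty$.
\item[(L3)] $pq<1$, and \eqref{sub} has no positive solution on $[1,\infty)$. That is, every solution with positive initial data reaches an axis at a finite radius.
\end{enumerate}
The next hypothesis is used only to construct solutions.

\begin{assumption}\label{As2}
$U$ and $V$ are continuous, and for large $|x|$
$$\int_{|y-x|<|x|/2}\frac{U(y)\,dy}{|x-y|^{a}}\leq C|x|^{bp}\Psi_U(|x|),\qquad
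\int_{|y-x|<|x|/2}\frac{V(y)\,dy}{|x-y|^{b}}\leq C|x|^{aq}\Psi_V(|x|).$$
\end{assumption}

The inequality for $U$ holds whenever
\begin{equation}\label{avg}
U(x)\leq C|x|^{-d}\int_{|x|/4<|y|<4|x|}U(y)\,dy\quad\text{for large }|x|.
\end{equation}
This covers every potential comparable to an eventually monotone radial function. It also holds for every radial $U$ when $\alpha>1$, since the mean of $|x-y|^{-a}$ over $|y|=s$ is then at most $C(|x|\vee s)^{-a}$. The same remarks apply to $V$.

\begin{theorem}\label{T1}
Let Assumption~\ref{As1} hold.
\begin{enumerate}
\item[(i)] If \textup{(L)} holds, then $(U,V)$ is a Liouville pair.
\item[(ii)] If \textup{(L)} fails and Assumption~\ref{As2} holds, then there are $\kappa>0$ and smooth, bounded, positive functions $u,v$ such that
$$\FLa u\geq\kappa Uv^p,\qquad\FLb v\geq\kappa Vu^q\qquad\text{in }\Rd.$$
One can take $\kappa=1$ if $pq\neq1$.
\end{enumerate}
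Thus, under Assumption~\ref{As2}, $(U,V)$ is a Liouville pair if and only if \textup{(L)} holds.
\end{theorem}

Condition (L2) is already explicit, so from now on in this section $pq\neq1$. Set $\ell=\max\{1-pq,0\}$ and
$$\cJ_U=\int_{B^c}\frac{U(x)\Psi_V(|x|)^p}{|x|^{a\ell}}\,dx,\qquad
\cJ_V=\int_{B^c}\frac{V(x)\Psi_U(|x|)^q}{|x|^{b\ell}}\,dx.$$
Let $\nu=aq$ if $pq>1$ and $\nu=b$ if $pq<1$, and put $w_n=e^{-\nu n}\int_{e^n<|y|<e^{n+1}}V$ for $n\geq0$. We call $V$ \emph{off-critical} if, for some $\epsilon>0$, either $e^{-\epsilon n}w_n$ is comparable to a non-decreasing sequence or $e^{\epsilon n}w_n$ is comparable to a non-increasing one. For instance, $V\simeq|x|^m$ is off-critical unless $m=\nu-d$. For $U$ the definition is the same, with $\nu=bp$ if $pq>1$ and $\nu=a$ if $pq<1$.

\begin{theorem}\label{T2}
Let Assumption~\ref{As1} hold, with $pq\neq1$. If $\cJ_U+\cJ_V=\infty$, then $(U,V)$ is a Liouville pair. The converse is true if Assumption~\ref{As2} holds and at least one of $U,V$ is off-critical.
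\end{theorem}

No growth condition is placed on the other potential. For regular potentials, including critical ones, there is a second test. Let $h_\alpha=|x|^{-a}$ and $h_\beta=|x|^{-b}$ if $pq>1$, and let $h_\alpha=h_\beta=1$ if $pq<1$. Define
$$\cK_U=\int_{B^c}\frac{U(x)}{|x|^ah_\alpha(x)}\left(\int_{B^c}\frac{V(y)h_\alpha(y)^q}{(|x|\vee|y|)^b}\,dy\right)^pdx.$$
Define $\cK_V$ by exchanging $(U,a,p,h_\alpha)$ with $(V,b,q,h_\beta)$.

\begin{theorem}\label{T3}
Let Assumption~\ref{As1} hold, with $pq\neq1$. If $\min\{\cK_U,\cK_V\}<\infty$, then \textup{(L)} fails. If $U,V$ are continuous and comparable at infinity to logarithmico-exponential functions of $|x|$, then $(U,V)$ is a Liouville pair if and only if $\cK_U=\cK_V=\infty$.
\end{theorem}

By analogy with \cite{At,Be}, one might expect one of these two tests to be exact for all radial potentials. Our last result shows that neither is, even when $V=1$.

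\begin{theorem}\label{T4}
Let $V=1$, $q=d/a$ and $p>d/b$. Let $\chi\geq0$ be continuous, supported in $[0,1]$ and not identically zero. Given $n_1\geq4$ and $n_{k+1}\geq4n_k$, put
$$U(x)=1+|x|^{bp-d}\sum_{k\geq1}n_k^{-p}\chi(\log|x|-n_k).$$
Then $\cJ_U+\cJ_V<\infty$ and $\cK_U=\cK_V=\infty$, while $(U,V)$ is a Liouville pair if and only if
\begin{equation}\label{lac}
\liminf_{k\to\infty}\,(pq)^{-k}\log n_k=0.
\end{equation}
Every nontrivial solution of \eqref{A} satisfies $|x|^au(x)\to\infty$ and $|x|^bv(x)\to\infty$ as $|x|\to\infty$. Moreover, there are $U_1,U_2$ of this form such that $(U_1+U_2,1)$ is a Liouville pair, but $(U_1,1)$ and $(U_2,1)$ are not.
\end{theorem}

Consequently, the existence of solutions cannot in general be described by the finiteness of any quasi-norm of $U$.

\subsection{Comparison and discussion}
\begin{enumerate}
\item[(a)] Let $\Phi_U(r)$ be the infimum of $\int_{B(x,r/4)}U$ over $r/2\leq|x|\leq3r/2$, and define $\Phi_V$ likewise. Theorem~2.1 of \cite{Bi} assumes $\alpha,\beta<2$, that $r^{-a}\Phi_U\to\infty$ and $r^{-b}\Phi_V\to\infty$, and that
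$$\Lambda(r):=r^{-p(b+aq)}\Phi_U(r)\Phi_V(r)^p\to\infty,$$
or the symmetric condition. We have $\Psi_V(s)\geq\kappa r^{-b-aq}\Phi_V(r)$ for $r/2\leq s\leq2r$, and therefore
$$\cJ_U\geq\kappa\int_4^\infty r^{-a\ell}\Lambda(r)\,\frac{dr}{r}.$$
For $pq>1$ it is thus enough that $\int^\infty\Lambda(r)\,dr/r=\infty$, and the two growth conditions can be dropped. For $pq\leq1$ we have $r^{-a\ell}\Lambda=(r^{-a}\Phi_U)(r^{-b}\Phi_V)^p$, so the growth conditions give $\cJ_U=\infty$ or (L2). Hence that theorem is contained in Theorems~\ref{T1} and~\ref{T2}. Our conditions involve only the mass of annuli, so the potentials may be negligible outside a cone or outside a sparse set of scales.

\item[(b)] Let $U\simeq|x|^m$ and $V\simeq|x|^n$ at infinity be continuous, with $m>-\alpha$, $n>-\beta$ and $pq>1$. Theorem~\ref{T2} shows that $(U,V)$ is a Liouville pair exactly when
$$d\leq\max\left\{\frac{m+np+(\beta+\alpha q)p}{pq-1},\ \frac{mq+n+(\beta p+\alpha)q}{pq-1}\right\}.$$
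In \cite{Bi} nonexistence is obtained under the strict inequality. For the Laplacian with $m=n=0$ this is the classical range \cite{Mi,AS}.

\item[(c)] Let $pq>1$, $U\simeq|x|^{bp-d}(\log|x|)^{m-1}$ and $V\simeq|x|^{aq-d}(\log|x|)^{n-1}$, so that both potentials are critical. Then $\cK_U<\infty$ if and only if $m+p\max\{n,0\}<0$. By Theorem~\ref{T3}, the Liouville property is equivalent to $\max\{m+pn,\,n+qm\}\geq0$.

\item[(d)] The results of \cite{JS} concern one inequality with a general nonlinearity, and those of \cite{GHHS} concern general geometry. They are complementary to ours. Condition (L2) is an analogue of Muckenhoupt's condition \cite{Mu}. Our test functions in that case are modelled on the usual proof of the weighted Hardy inequality.

\item[(e)] Condition (L) is the weakest sufficient condition that depends only on the masses of the dyadic annuli, up to constant factors. Indeed, its failure is equivalent to the solvability of \eqref{R} below, and by \eqref{reg} that depends only on these masses. Any positive sequence of masses is realized, up to constants, by a continuous potential satisfying \eqref{avg}. Theorem~\ref{T1}(ii) applies to such potentials.

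\item[(f)] Assumption~\ref{As2} cannot be removed from Theorem~\ref{T1}(ii). Take $\alpha=\beta$, $p=q>1$ and $U=V=e^{-|x|}+\sum_nU_n$. Here $U_n\geq0$ is continuous, has mass $2^{na}$, and is supported in a ball $D_n$ of radius $2^{-np}$ centred at distance $2^n$ from the origin. Then $\cK_U<\infty$, so (L) fails. If \eqref{A} had a nontrivial solution, \eqref{pot} below would give $u,v\geq\kappa2^{-na}$ on $D_n$ for large $n$. A second application would give $u,v\geq\kappa2^{na}$ there, and then the integral in \eqref{pot} would diverge. For potentials this concentrated we prove the sufficient condition, but we do not have a characterization.
\end{enumerate}

\section{Proofs}\label{S-proof}

We begin with the following system for measurable functions $\bar u,\bar v:[1,\infty)\to(0,\infty)$:
\begin{equation}\tag{R}\label{R}
\bar u(r)\geq\kappa\int_1^\infty\frac{\bar v(s)^p\sigma(s)}{(r\vee s)^a}\,ds,\qquad
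\bar v(r)\geq\kappa\int_1^\infty\frac{\bar u(s)^q\tau(s)}{(r\vee s)^b}\,ds.
\end{equation}
We call \eqref{R} \emph{solvable} if it has a solution for some $\kappa>0$. The two integrals on the right then form another solution, with a different $\kappa$. We may therefore assume that $\bar u,\bar v$ are continuous and that
\begin{equation}\label{reg}
\bar u(s)\geq\Bigl(\frac r{r\vee s}\Bigr)^a\bar u(r),\qquad
\bar v(s)\geq\Bigl(\frac r{r\vee s}\Bigr)^b\bar v(r)\qquad\text{for all }r,s\geq1.
\end{equation}
Inserting \eqref{reg} in \eqref{R} gives
\begin{equation}\label{loop}
\bar u\geq\kappa r^{bp}\Psi_U\,\bar v^p,\qquad\bar v\geq\kappa r^{aq}\Psi_V\,\bar u^q.
\end{equation}
In particular, $\Psi_U$ and $\Psi_V$ are finite when \eqref{R} is solvable.

\begin{lemma}\label{L-rad}
\begin{enumerate}
\item[(a)] If \eqref{A} has a nontrivial solution $(u,v)$, then \eqref{R} has a solution with $u(x)\geq\kappa\bar u(|x|)$ and $v(x)\geq\kappa\bar v(|x|)$ for large $|x|$.
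\item[(b)] If \eqref{R} is solvable and Assumption~\ref{As2} holds, then the conclusion of Theorem~\ref{T1}\textup{(ii)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_\alpha h=c_\alpha\int|x-y|^{-a}h(y)\,dy$ be the Riesz potential, normalized so that $\FLa I_\alpha h=h$.

(a) Suppose $u(x_0)=0$ for some $x_0\in B^c$. The zero function touches $u$ from below at $x_0$, so $f(x_0,v(x_0))\leq0$ and hence $v(x_0)=0$. By the strong maximum principle (see \cite[Lemma~3.4]{Bi} for orders below $2$), the solution is trivial. The same holds with $u$ and $v$ exchanged. Thus $u,v>0$ in $B^c$, and $F=f(\cdot,v)$ is positive and continuous there.

Take $h\in C_c^\infty(\{|y|>32\})$ with $0\leq h\leq F/2$, and a smooth probability density $\zeta$ supported in $B$. Put
$$w=I_\alpha(h-m\zeta),\qquad m=4^a\int|y|^{-a}h(y)\,dy.$$
On $B$ we have $I_\alpha h\leq c_\alpha2^{-a}m\leq mI_\alpha\zeta$, so $w\leq0$ there. Also $w\to0$ at infinity. A positive maximum of $w-u$ would therefore be attained at some $x_0\in B^c$. This would give $h(x_0)=\FLa w(x_0)\geq F(x_0)$, which is false. Hence $u\geq w$.

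For $|x|,|y|\geq32$ we have $|x||y|\geq16|x-y|$. Thus, for $|x|\geq32$,
$$mI_\alpha\zeta(x)\leq c_\alpha8^a\int(|x||y|)^{-a}h(y)\,dy\leq2^{-a}I_\alpha h(x).$$
Letting $h$ increase to $F/2$ on $\{|y|>32\}$, we obtain
\begin{equation}\label{pot}
u(x)\geq\kappa\int_{|y|>32}\frac{U(y)(v(y)\wedge1)^p}{|x-y|^a}\,dy,\qquad|x|\geq32.
\end{equation}
The analogous bound holds for $v$.

Define $\bar u(r)=\int_{|y|>32}(r\vee|y|)^{-a}U(y)(v(y)\wedge1)^p\,dy$, and define $\bar v$ symmetrically. By \eqref{pot} these functions are bounded, and $u\wedge1\geq\kappa\bar u$, $v\wedge1\geq\kappa\bar v$ for $|x|\geq32$. This gives \eqref{R} with the integrals taken over $(32,\infty)$. The range $(1,32)$ contributes at most $Cr^{-a}\leq C\bar u(r)$ to the first integral, and similarly for the second.

(b) Take a continuous solution satisfying \eqref{reg}, and extend it by constants to $[0,1]$. Put $F(y)=U(y)\bar v(|y|)^p$. We claim that $I_\alpha F(x)\leq C\bar u(|x|)$.

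For bounded $x$ this is clear, so let $|x|$ be large. Where $|y-x|\geq|x|/2$ we have $|x-y|\geq(|x|\vee|y|)/3$. By \eqref{R}, this region contributes at most $C\bar u(|x|)+C|x|^{-a}\leq C\bar u(|x|)$. On the remaining ball, $\bar v(|y|)\leq2^b\bar v(|x|)$. By Assumption~\ref{As2} and \eqref{loop}, the ball also contributes at most $C\bar u(|x|)$. This proves the claim.

Choose a smooth $\tilde F$ with $F\leq\tilde F\leq2F$ and set $u=I_\alpha\tilde F$. Define $v$ in the same way. These functions are smooth, bounded and positive, and $\FLa u\geq U\bar v^p\geq\kappa Uv^p$. The second inequality is symmetric. Finally, the substitution $(u,v)\mapsto(\rho^{p+1}u,\rho^{q+1}v)$ multiplies $\kappa$ by $\rho^{1-\gamma}$, so we may take $\kappa=1$ when $\gamma\neq1$.
\end{proof}

For $\gamma\neq1$ the following changes of variables put both regimes in one form:
$$\begin{array}{c|cccccccc}
&r&J&\phi&\psi&S&T&L_S&L_T\\ \hline
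\gamma>1&e^t&[0,\infty)&r^a\bar u&r^b\bar v&r^{1-bp}\sigma&r^{1-aq}\tau&r^a\Psi_U&r^b\Psi_V\\
\gamma<1&e^{-t}&(-\infty,0]&\bar u&\bar v&r^{1-a}\sigma&r^{1-b}\tau&r^{bp}\Psi_U&r^{aq}\Psi_V
\end{array}$$
Let $k_a(t,s)=1\wedge e^{a(t-s)}$, and define $k_b$ likewise. Then \eqref{R} becomes
\begin{equation}\label{int}
\phi(t)\geq\kappa\int_Jk_a(t,s)\psi^pS\,ds,\qquad\psi(t)\geq\kappa\int_Jk_b(t,s)\phi^qT\,ds,\qquad t\in J.
\end{equation}
Both \eqref{sup} and \eqref{sub} become
\begin{equation}\label{pl}
X'=S(Y+L_TX^q)^p,\qquad Y'=T(X+L_SY^p)^q\qquad\text{on }J,
\end{equation}
and one has
\begin{equation}\label{ker}
L_S(t)=\int_J\bigl(e^{a(t-s)}\wedge e^{bp(s-t)}\bigr)S\,ds,\qquad
L_T(t)=\int_J\bigl(e^{b(t-s)}\wedge e^{aq(s-t)}\bigr)T\,ds.
\end{equation}
Write
$$T_-(t)=\int_{J\cap\{s\leq t\}}T\,ds,\qquad T_+(t)=\int_{J\cap\{s\geq t\}}e^{b(t-s)}T\,ds,$$
and define $S_\pm$ in the same way with $a$ in place of $b$. Then $T_+\leq L_T$, $S_+\leq L_S$, and
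$$\cJ_U=\int_JSL_T^p,\qquad\cK_U=\int_JS(T_-+T_+)^p.$$
The formulas for $\cJ_V$ and $\cK_V$ are symmetric. We shall also use the reduced system
\begin{equation}\label{red}
X'=SY^p,\qquad Y'=TX^q.
\end{equation}

The right-hand sides of \eqref{pl} and \eqref{red} are non-decreasing and locally Lipschitz in $(X,Y)\in(0,\infty)^2$. The usual comparison principle therefore applies forward in $t$.

We will repeatedly use the following \emph{rescaling by $M\geq1$}. It replaces $(X,Y)$ by $(\rho^{p+1}X,\rho^{q+1}Y)$, where $\rho^{1-\gamma}=M$. Suppose a pair is a super-solution of \eqref{pl} or \eqref{red} with the right-hand sides multiplied by $\kappa$. Then the rescaled pair is a super-solution with the factor $M\kappa$. This follows from $(\rho^{p+1})^q=\rho^{q+1}/M$ and $(\rho^{q+1})^p=\rho^{p+1}/M$.

The next lemma is the main step. It turns a solution of the initial value problem \eqref{red} into a solution of the integral system.

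\begin{lemma}\label{L-key}
There are $\varepsilon\in(0,1)$ and $C$, depending only on $a,b,p,q$, with the following property. Let $(X,Y)$ be a positive solution of \eqref{red} on $I=[t_0,t_1]\subset J$. Suppose that, for all $t\leq t'$ in $I$,
\begin{equation}\label{H}
\begin{aligned}
X(t')\leq2X(t)\ &\Longrightarrow\ \int_t^{t'}S\,(T_+X^q)^p\leq\varepsilon^pX(t),\\
Y(t')\leq2Y(t)\ &\Longrightarrow\ \int_t^{t'}T\,(S_+Y^p)^q\leq\varepsilon^qY(t).
\end{aligned}
\end{equation}
Define
$$\phi(t)=X(t_0)+\int_Ik_a(t,s)X'(s)\,ds,\qquad\psi(t)=Y(t_0)+\int_Ik_b(t,s)Y'(s)\,ds.$$
Then, on $I$,
\begin{gather}
X\leq\phi\leq C(X+S_+Y^p),\qquad Y\leq\psi\leq C(Y+T_+X^q),\label{K1}\\
\int_Ik_a(\cdot,s)\psi^pS\,ds\leq C\phi,\qquad\int_Ik_b(\cdot,s)\phi^qT\,ds\leq C\psi.\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
Define $\lambda$ by $e^{-(a\wedge b)\lambda}=1/8$. Choose $\varepsilon$ so small that
$$8^{p\vee q}\varepsilon\leq\tfrac1{18},\qquad4^{p\vee q}e^{(a\vee b)\lambda}\varepsilon<1.$$
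Put $F(t)=e^{-bt}Y(t)$ and $G(t)=e^{-bt}T_+(t)$. Note that $G$ is non-increasing. Every statement below has a symmetric version with $X$ and $Y$ exchanged.

\smallskip\noindent{\bf Step 1.} We show that, for $t\leq t'$ in $I$,
\begin{equation}\label{good}
X(t')\geq2X(t)\ \Longrightarrow\ G(t')X(t')^q\leq2^q\varepsilon\max_{[t,t']}F.
\end{equation}
Choose $t''\in[t,t']$ with $X(t')=2X(t'')$. By \eqref{H} and \eqref{red},
$$\int_{t''}^{t'}S\,(T_+X^q)^p\leq\varepsilon^pX(t'')=\int_{t''}^{t'}S\,(\varepsilon Y)^p.$$
Hence $T_+X^q\leq\varepsilon Y$ at some $s\in[t'',t']$. It follows that $G(t')X(t')^q\leq2^qG(s)X(s)^q\leq2^q\varepsilon F(s)$.

\smallskip\noindent{\bf Step 2.} The two components cannot grow quickly at the same time:
\begin{equation}\label{one}
0\leq t'-t\leq\lambda\ \Longrightarrow\ X(t')\leq4X(t)\ \text{ or }\ Y(t')\leq4Y(t).
\end{equation}
Suppose both alternatives fail. Let $\theta$ be the first time at which both $X\geq2X(t)$ and $Y\geq2Y(t)$. One of these is an equality at $\theta$, so that component doubles again before $t'$. Let $\theta'\leq t'$ be the first time at which one component equals twice its value at $\theta$. By symmetry we may assume $Y(\theta')=2Y(\theta)$ and $X(\theta')\leq2X(\theta)$. Applying \eqref{good} on $[t,\theta]$, we get
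$$Y(\theta)=\int_\theta^{\theta'}TX^q\leq2^qe^{b\theta'}G(\theta)X(\theta)^q\leq4^q\varepsilon e^{b(\theta'-t)}Y(\theta)<Y(\theta).$$
This contradiction proves \eqref{one}.

\smallskip\noindent{\bf Step 3.} We prove \eqref{K1}. The lower bounds are immediate. Fix $t\in[t_0,t_1)$ and put $\theta_0=t$. Let $\theta_{j+1}$ be the first time in $[\theta_j+\lambda,t_1]$ at which $X\geq4X(\theta_j)$. If there is no such time, put $\theta_{j+1}=t_1$. The construction ends at some $\theta_m=t_1$. For $0\leq j<m$ set
$$F_j=F(\theta_j),\qquad Q_j=\int_{\theta_j}^{\theta_{j+1}}e^{-bs}Y'(s)\,ds,\qquad E_j=4^qG(\theta_j)X(\theta_j)^q.$$
On $[\theta_j,\theta_{j+1}]$ we have $F(s)\leq e^{-b(s-\theta_j)}F_j+Q_j$.

If $X(\theta_{j+1})\leq4X(\theta_j)$, then $Q_j\leq E_j$. Otherwise $\theta_{j+1}\leq\theta_j+\lambda$, and \eqref{one} gives $Y(\theta_{j+1})\leq4Y(\theta_j)$. Since $\theta_{j+1}\geq\theta_j+\lambda$ whenever $j+1<m$, in both cases we obtain
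$$Q_j\leq3F_j+E_j\quad(j<m),\qquad F_{j+1}\leq\tfrac12F_j+E_j\quad(j+1<m).$$
For $1\leq j<m$ we have $X(\theta_j)\geq4X(\theta_{j-1})$, so \eqref{good} gives
$$E_j\leq8^q\varepsilon(F_{j-1}+Q_{j-1})\leq\tfrac1{18}(F_{j-1}+Q_{j-1}).$$
Summing these inequalities over $j$ yields
$$\sum F_j\leq2F_0+2\sum E_j,\quad\sum Q_j\leq6F_0+7\sum E_j,\quad\sum E_j\leq E_0+\tfrac1{18}\Bigl(8F_0+9\sum E_j\Bigr).$$
Hence $\sum E_j\leq2E_0+F_0$ and $\sum Q_j\leq13F_0+14E_0$. Because $\psi(t)=Y(t)+e^{bt}\sum Q_j$, this is the upper bound for $\psi$. The bound for $\phi$ is symmetric.

\smallskip\noindent{\bf Step 4.} Cut $[t_0,t]$ at the points where $X=2^iX(t_0)$, and apply \eqref{H} on each piece. This gives $\int_{t_0}^tS(T_+X^q)^p\leq2X(t)$. Together with \eqref{K1} and \eqref{red}, it yields
$$\int_{t_0}^t\psi^pS\,ds\leq CX(t)\qquad\text{for all }t\in I.$$
So the distribution function of the measure $\psi^pS\,ds$ is at most $C$ times that of $X(t_0)\delta_{t_0}+X'\,ds$. The inequality passes to the integrals of any non-negative non-increasing function (Hardy's lemma). Applying this to $k_a(t,\cdot)$, which equals $1$ at $t_0$, gives the first half of \eqref{K2}. The second half is symmetric.
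\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{L-rad}, it suffices to show that \eqref{R} is solvable exactly when (L) fails. In view of \eqref{loop}, we may assume that $\Psi_U$ and $\Psi_V$ are finite.

\smallskip\noindent{\bf Step 1.} Let $\gamma=1$ and put $c=a+bp$. If \eqref{R} is solvable, then \eqref{loop} gives $r^c\Psi_U\Psi_V^p\leq C$.

Conversely, assume this bound. Put $\theta=a/c$, $\bar u=\Psi_U^\theta$ and $\bar v=\Psi_V^{1-\theta}$. Then $\bar v(s)^p\leq C(s^c\Psi_U(s))^{\theta-1}$. For $s\leq r$ use $s^c\Psi_U(s)\geq\int_1^s\sigma$, and for $s>r$ use $\Psi_U(s)\geq\int_s^\infty\rho^{-c}\sigma(\rho)\,d\rho$. Since $0<\theta<1$, we get
$$\int_1^\infty\frac{\bar v^p\sigma}{(r\vee s)^a}\,ds\leq Cr^{-a}\Bigl(\int_1^r\sigma\,ds\Bigr)^\theta+C\Bigl(\int_r^\infty s^{-c}\sigma\,ds\Bigr)^\theta\leq C\bar u(r).$$
The second inequality in \eqref{R} is symmetric. Indeed, $b/(b+aq)=1-\theta$, and the $q$-th power of the assumed bound is $r^{b+aq}\Psi_V\Psi_U^q\leq C$.

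\smallskip\noindent{\bf Step 2.} Let $\gamma\neq1$. We first record an estimate. A positive super-solution of \eqref{pl} satisfies $X'\geq SL_T^pX^\gamma$. Dividing by $X^\gamma$ and integrating, as in \cite{At}, gives
\begin{equation}\label{KO}
X(t)^{1-\gamma}\geq
\begin{cases}(\gamma-1)\int_t^\infty SL_T^p,&\gamma>1,\\[2pt](1-\gamma)\int_{-\infty}^tSL_T^p,&\gamma<1.\end{cases}
\end{equation}
The symmetric bound holds for $Y$.

Now let $(\phi,\psi)$ come from a solution of \eqref{R} that satisfies \eqref{reg}. Put
$$X(t)=X_0+\int_{J\cap\{s\leq t\}}\psi^pS\,ds,\qquad Y(t)=Y_0+\int_{J\cap\{s\leq t\}}\phi^qT\,ds,$$
where $(X_0,Y_0)=(\phi(0),\psi(0))$ if $\gamma>1$ and $(X_0,Y_0)=(0,0)$ if $\gamma<1$. Then $X\leq C\phi$ and $Y\leq C\psi$. By \eqref{loop},
$$\psi\geq\kappa(Y+L_TX^q),\qquad\phi\geq\kappa(X+L_SY^p).$$
After rescaling we therefore have a positive super-solution $(\tilde X,\tilde Y)$ of \eqref{pl} on $J$.

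If $\gamma>1$, the solution of \eqref{pl} with the same data at $0$ stays below this super-solution, so it is global. If $\gamma<1$, solve \eqref{pl} on $[-N,0]$ with data $(\tilde X,\tilde Y)(-N)$. By comparison, these solutions decrease as $N$ increases. They obey \eqref{KO} with $-N$ in place of $-\infty$, so their limit is positive, and it solves \eqref{pl} on $J$. In both cases (L) fails.

\smallskip\noindent{\bf Step 3.} Let $\gamma>1$, and suppose \eqref{pl} has a positive solution on $J$. Rescale it by $M$ and call the result $(\tilde X,\tilde Y)$. Let $(X,Y)$ solve \eqref{red} with the same data at $0$. This solution is global and lies below $(\tilde X,\tilde Y)$. From $\tilde X'\geq MST_+^p\tilde X^\gamma$ we get
$$\int_t^\infty ST_+^p\leq\frac{\tilde X(t)^{1-\gamma}}{M(\gamma-1)}\leq\frac{X(t)^{1-\gamma}}{M(\gamma-1)},$$
together with the symmetric bound. Hence \eqref{H} holds on every interval $[0,N]$, once $M$ is fixed large enough.

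Let $(\phi_N,\psi_N)$ be the functions given by Lemma~\ref{L-key} on $[0,N]$. By \eqref{K1}, their lower limits as $N\to\infty$ are positive and finite. By \eqref{K2} and Fatou's lemma, these lower limits solve \eqref{int}.

\smallskip\noindent{\bf Step 4.} Let $\gamma<1$, and let $(\tilde X,\tilde Y)$ be a positive solution of \eqref{pl} on $J$. Fix $I=[-N,0]$ and put
$$\delta=\tfrac12\varepsilon^{p\vee q},\qquad\Omega_1(t)=\int_{-N}^tST_+^p,\qquad\Omega_2(t)=\int_{-N}^tTS_+^q.$$
We claim that \eqref{red} has a positive solution on $I$ such that
\begin{equation}\label{claim}
\Omega_1\leq\delta X^{1-\gamma},\quad\Omega_2\leq\delta Y^{1-\gamma}\quad\text{on }I,\qquad X(0)+Y(0)\leq C,
\end{equation}
with $C$ independent of $N$.

For $\rho>0$, solve \eqref{red} with $X(-N)=Y(-N)=\rho$. The solution exists on all of $I$ because $\gamma<1$. Let $\Theta(\rho)$ be the maximum over $I$ of $\Omega_1X^{\gamma-1}\vee\Omega_2Y^{\gamma-1}$. The function $\Theta$ is continuous, and it tends to $0$ as $\rho\to\infty$.

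Put $\rho_0=\tilde X(-N)\wedge\tilde Y(-N)$. If $\Theta(\rho_0)\leq\delta$, take $\rho=\rho_0$; then \eqref{claim} follows by comparison with $(\tilde X,\tilde Y)$. Otherwise choose $\rho$ with $\Theta(\rho)=\delta$. It remains to bound $X(0)$ and $Y(0)$ in this case.

By symmetry, assume $\Omega_1(t^*)=\delta X(t^*)^{1-\gamma}$ for some $t^*\in I$. Choose $t_*<t^*$ with $\Omega_1(t_*)=\frac12\Omega_1(t^*)$. Then
$$\int_{t_*}^{t^*}SY^p\leq X(t^*)=\frac2\delta X(t^*)^\gamma\int_{t_*}^{t^*}ST_+^p.$$
So there is $s\in[t_*,t^*]$ with $Y(s)\leq CT_+(s)X(t^*)^q$. By \eqref{KO},
$$X(t^*)^{1-\gamma}\leq2\Omega_1(s)/\delta\leq C\tilde X(s)^{1-\gamma}.$$
Consequently,
\begin{equation}\label{touch}
X(s)\leq C\tilde X(s),\qquad Y(s)\leq CT_+(s)\tilde X(s)^q.
\end{equation}

For $t\in[s,0]$ put $\hat Y(t)=\tilde Y(t)+T_+(s)\tilde X(s)^q$. Since $T_+(s)\leq\int_s^tT+T_+(t)$ and $\tilde Y'\geq T\tilde X^q$, we have
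$$\hat Y\leq2\tilde Y+T_+\tilde X^q\qquad\text{on }[s,0].$$
It follows that $\tilde X'\geq2^{-p}S\hat Y^p$ and $\hat Y'\geq T\tilde X^q$ there. Rescale $(\tilde X,\hat Y)$ by a large $M$ that does not depend on $N$. The result is a super-solution of \eqref{red} on $[s,0]$, and by \eqref{touch} it dominates $(X,Y)$ at $s$. Hence it dominates $(X,Y)$ at $0$. As $T_+(0)=0$, we have $\hat Y(0)\leq2\tilde Y(0)$, and \eqref{claim} is proved.

If $X(t')\leq2X(t)$, then \eqref{claim} gives
$$\int_t^{t'}S(T_+X^q)^p\leq X(t')^\gamma\Omega_1(t')\leq\delta X(t')\leq\varepsilon^pX(t).$$
The same argument applies to $Y$, so \eqref{H} holds. The functions $\phi_N,\psi_N$ from Lemma~\ref{L-key} satisfy
$$(\Omega_1/\delta)^{1/(1-\gamma)}\leq\phi_N\leq X(0)\leq C,\qquad(\Omega_2/\delta)^{1/(1-\gamma)}\leq\psi_N\leq Y(0)\leq C.$$
The lower bounds are positive for $t>-N$ and increase with $N$. As in Step 3, the lower limits of $\phi_N$ and $\psi_N$ solve \eqref{int}.
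\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If (L) fails, then \eqref{KO} at $t=0$ gives $\cJ_U+\cJ_V<\infty$. With Theorem~\ref{T1}(i), this proves the first assertion.

Next observe that if $\cK_U<\infty$, then $(\phi,\psi)=(1,T_-+T_+)$ solves \eqref{int}. A symmetric pair works if $\cK_V<\infty$. Thus
\begin{equation}\label{Kfin}
\min\{\cK_U,\cK_V\}<\infty\ \Longrightarrow\ \text{(L) fails}.
\end{equation}

Now assume $\cJ_U+\cJ_V<\infty$ and, by symmetry, that $V$ is off-critical. Let $S_n$ and $T_n$ be the integrals of $S$ and $T$ over $[n,n+1]\subset J$. By \eqref{ker}, we have $L_S\geq\kappa S_n$ and $L_T\geq\kappa T_n$ on this interval. Being off-critical means that one of the following two cases occurs.

In the first case, $T_k\leq Ce^{-\epsilon(n-k)}T_n$ for all $k\leq n$. Then $T_-\leq CL_T$, and so $\cK_U\leq C\cJ_U$.

In the second case, $T_n\leq Ce^{-\epsilon(n-k)}T_k$ for all $k\leq n$. Then
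$$\int_JTS_-^q\leq\sum_nT_n\Bigl(\sum_{k\leq n}S_k\Bigr)^q\leq C\sum_nT_n\sum_{k\leq n}e^{\epsilon(n-k)/2}S_k^q\leq C\sum_kT_kS_k^q\leq C\cJ_V.$$
Since $S_+\leq L_S$, this gives $\cK_V\leq C\cJ_V$.

In either case the result follows from \eqref{Kfin} and Theorem~\ref{T1}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The first assertion is \eqref{Kfin}. Potentials as in the second assertion satisfy \eqref{avg}. By Theorem~\ref{T1}, it remains to show that a positive solution $(X,Y)$ of \eqref{pl} on $J$ forces $\cK_U$ or $\cK_V$ to be finite. The first two steps use no regularity.

\smallskip\noindent{\bf Step 1.} We show that $\int_JS\wedge T<\infty$. Define $\omega$ by $1/\omega=1/(p+1)+1/(q+1)$. Then
$$(XY)'\geq SY^{p+1}+TX^{q+1}\geq(S\wedge T)(XY)^\omega.$$
Since $\omega-1$ has the sign of $\gamma-1$, integrating over $J$ gives the claim.

\smallskip\noindent{\bf Step 2.} Suppose $T_-$ is finite, and put $h=\min\{ST_-^p,\,T/T_-\}$. We show that $\int_Jh<\infty$. In the interior of $J$ define
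$$Z(t)=\frac1{T_-(t)}\int_{J\cap\{s\leq t\}}TX^q\,ds,\qquad\zeta=\frac{X^q}Z,\qquad E=X^{\gamma-1}.$$
Then $\zeta\geq1$ and $Y\geq T_-Z$. In both regimes $E\geq X(0)^{\gamma-1}$. Moreover,
$$X'\geq hZ^p,\qquad Z'=\frac T{T_-}(X^q-Z)\geq h(X^q-Z).$$
The function $w=\log(X^qZ)=\frac{2q}{\gamma-1}\log E-\log\zeta$ therefore satisfies
$$w'\geq h\,(qE\zeta^{-p}+\zeta-1)\geq\kappa h\max\{\zeta,E^{1/(p+1)}\}\geq\kappa h\,(1+w^2).$$
The last two inequalities use the lower bounds on $E$ and $\zeta$. Integrating $(\arctan w)'$ gives the claim.

\smallskip\noindent{\bf Step 3.} There is a Hardy field that contains the logarithmico-exponential functions and is closed under antiderivatives and real powers of positive elements \cite{Ro}. The ratio of two positive elements of a Hardy field has a limit in $[0,\infty]$. Hence, near the infinite end of $J$, one of $S,T$ is bounded by a multiple of the other. The same is true of $ST_-^p$ and $T/T_-$, when $T_-$ is finite.

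By Step 1, one of $S,T$ is integrable on $J$. If $\gamma>1$ and both are integrable, then $\int_JST_-^p<\infty$.

In all other cases we may assume, by symmetry, that $\int_JT=\infty$ if $\gamma>1$, and that $\int_JT<\infty$ if $\gamma<1$. Then $T_-$ is finite, and $T/T_-=(\log T_-)'$ is not integrable near the infinite end of $J$. Step 2 then forces $\int_JST_-^p<\infty$.

Finally, $\int_JST_+^p\leq\cJ_U<\infty$ by \eqref{KO}. Therefore $\cK_U<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Here $p,q>1$ and both potentials satisfy \eqref{avg}. The function $T$ is a positive constant, and
$$S(t)=T\Bigl(e^{-(bp-d)t}+\sum_kn_k^{-p}\chi(t-n_k)\Bigr).$$
So $S$ is bounded and integrable. By \eqref{ker}, the same is true of $L_S$, and $L_T\simeq1$. This gives $\cJ_U+\cJ_V<\infty$. On the other hand, $\int_JST_-^p\geq\kappa\sum_k1=\infty$ and $\int_JTS_-^q=\infty$, so $\cK_U=\cK_V=\infty$.

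\smallskip\noindent{\bf Step 1.} Suppose \eqref{A} has a nontrivial solution. Lemma~\ref{L-rad}(a) and Step 2 of the proof of Theorem~\ref{T1} give a positive solution of \eqref{pl} on $J$ such that
$$|x|^au(x)\geq\kappa X(\log|x|),\qquad|x|^bv(x)\geq\kappa Y(\log|x|)$$
for large $|x|$. Put $X_k=X(n_k+1)$. Since $n_k-n_{k-1}-1\geq n_k/2$, we have $Y(n_k)\geq\kappa n_kX_{k-1}^q$. Hence
$$X_k\geq X_{k-1}+\kappa X_{k-1}^\gamma.$$
It follows that $X$ and $Y$ tend to infinity, and that $\log X_k\geq\kappa\gamma^k$ for large $k$. Now \eqref{KO} at $t=n_k$ gives $X_{k-1}^{\gamma-1}\leq Cn_k^p$. Thus \eqref{lac} fails.

\smallskip\noindent{\bf Step 2.} Suppose \eqref{lac} fails. Choose $\theta>0$ so small that $\xi_k=\exp(\theta\gamma^k)$ satisfies $\xi_k^q\leq\sqrt{n_k}$ for all $k\geq1$. Put $m_0=0$ and $m_k=n_k-\sqrt{n_k}$, so that $m_k\geq n_k/2$ for $k\geq1$. Define
$$\phi=\xi_k\ \text{ on }[m_k,m_{k+1})\quad(k\geq0),\qquad\psi(t)=\int_Jk_b(t,s)\phi^qT\,ds.$$
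Then $\phi(t)^q\leq C(1+\sqrt t)$, so $\psi$ grows at most polynomially. For $t\in[n_k,n_k+1]$, splitting the integral at $m_k$ gives
$$\psi(t)\leq Cn_k\xi_{k-1}^q+Cn_k\leq Cn_k\xi_{k-1}^q.$$
Since $\xi_{j-1}^\gamma=\xi_j$, we obtain for $t\in[m_k,m_{k+1})$
$$\int_Jk_a(t,s)\psi^pS\,ds\leq C+C\sum_{j\leq k}\xi_j+C\sum_{j>k}e^{-a\sqrt{n_j}}\xi_j\leq C\xi_k=C\phi(t).$$
So \eqref{int} is solvable, and by Lemma~\ref{L-rad}(b) the pair $(U,V)$ is not a Liouville pair.

\smallskip\noindent{\bf Step 3.} Take $n_k=\exp(\gamma^{(k+k_0)/2})$ with $k_0$ large. This sequence satisfies \eqref{lac}. Its odd and even subsequences, once reindexed, do not. Let $U_1$ and $U_2$ be the potentials built from these two subsequences. Then $U_1+U_2$ is comparable to the potential built from the full sequence, which proves the last assertion.
\end{proof}

\end{document}
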